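\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\top}
\newcommand{\va}{{\bm a}}
\newcommand{\vu}{{\bm u}}
\newcommand{\vv}{{\bm v}}
\newcommand{\vw}{{\bm w}}
\newcommand{\vx}{{\bm x}}
\newcommand{\vz}{{\bm z}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\title{A short proof of the benign landscape of phase retrieval\\
via convexity on a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase retrieval asks for a signal $\vx\in\R^n$ given the magnitudes
$y_j=|\ip{\va_j,\vx}|$, $j=1,\ldots,m$. Cai, Huang, Li and Wang proved that,
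with $m\ge Cn\log n$ Gaussian measurements, the quartic least squares loss has
no spurious local minimizers, has only strict saddles, and is strongly convex
near $\pm\vx$. We give a short, self-contained proof of their theorem. We show
that the strong convexity extends to the whole half-space
$\ip{\vz,\vx}\ge\|\vx\|^2/\sqrt2$, and that a one-line identity turns this
convexity into negative curvature at every other critical point. Only one
probabilistic estimate is needed. It follows from the inequalities of Markov
and Jensen, with no covering argument.
\end{abstract}

\section{Introduction}

\subsection{Background}
In real phase retrieval one knows vectors $\va_1,\ldots,\va_m\in\R^n$ and the
numbers
\[
y_j=|\ip{\va_j,\vx}|,\qquad j=1,\ldots,m,
\]
and wants to find $\vx\in\R^n$ up to sign. Problems of this kind come from
imaging systems that record only intensities \cite{survey}. They can be solved
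by a convex program over $n\times n$ matrices \cite{CSV}. A cheaper approach is
to minimize the non-convex loss
\begin{equation}\label{eq:F}
F(\vz)=\frac1m\sum_{j=1}^m\bigl((\va_j^\T\vz)^2-y_j^2\bigr)^2
\end{equation}
by gradient descent from a spectral initial guess \cite{CLS}. No special
initial guess is needed if every critical point other than $\pm\vx$ has a
direction of negative curvature, because suitable local methods escape from such
points \cite{JGNKJ}.

\subsection{Prior arts and motivation}
Sun, Qu and Wright \cite{SQW} proved that $F$ has this benign landscape for
$m\ge Cn\log^3n$ complex Gaussian measurements. Cai, Huang, Li and Wang
\cite[Theorem 1]{CHLW} showed that $m\ge Cn\log n$ is enough in the real case.
They cover $\R^n$ by three regions. Separate arguments, supported by a series of
truncation and covering lemmas, give negative curvature at critical points of
the first region, a nonzero gradient in the second, and strong convexity in the
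third.

The simplest earlier proof that we know, and the work closest to this one, is
due to McRae \cite[Theorem 1]{McRae}. It needs no regions and has three
ingredients. The first is an upper bound on the operator norm of
$\frac1m\sum_jy_j^2\va_j\va_j^\T$. The second is a uniform lower isometry bound
$F\ge(1-\delta)\E F$. The third is a deterministic theorem which shows that, if
the constants in these two bounds are good enough, then $\pm\vx$ are the only
second-order critical points. The two bounds rest on concentration lemmas from
\cite{SQW}. McRae's framework also covers complex and overparametrized problems,
which we do not treat.

Convexity near $\pm\vx$ is itself part of the theorem of \cite{CHLW}, and it has
been studied as a local property; see \cite{WSW,LWW}. This suggests a question:

\medskip
\emph{Does the convexity statement alone already force the rest of the
landscape?}

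\subsection{Our contributions}
The answer is yes, once the neighborhoods of $\pm\vx$ are taken to be
half-spaces. This leads to a short proof of the following theorem, in which
$\dist(\vz,\vx)=\min\{\|\vz-\vx\|,\|\vz+\vx\|\}$.

\begin{theorem}\label{thm}
There are absolute constants $C,c>0$ with the following property. Fix
$\vx\in\R^n\setminus\{0\}$, let $\va_1,\ldots,\va_m$ be independent
$\mathcal N(0,I_n)$ vectors, and suppose that $m\ge Cn\log n$. Then, with
probability at least $1-c/m$, all of the following hold.
\begin{enumerate}
\item[\rm(a)] $\nabla^2F(\vz)\succeq\frac12\|\vx\|^2I$ whenever
$|\ip{\vz,\vx}|\ge\|\vx\|^2/\sqrt2$.
\item[\rm(b)] For every $\vz\ne\pm\vx$,
\[
\lambda_{\min}\bigl(\nabla^2F(\vz)\bigr)\le
-\|\vx\|^2+\frac{6\|\nabla F(\vz)\|}{\dist(\vz,\vx)}.
\]
\item[\rm(c)] $\nabla F(0)=0$ and $\nabla^2F(0)\preceq-\frac14\|\vx\|^2I$.
\end{enumerate}
In particular, $\pm\vx$ are the only local minimizers of $F$, and $F$ has
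negative directional curvature throughout a neighborhood of each other critical
point. Also, $F$ is strongly convex on each of the balls of radius $\|\vx\|/4$
about $\pm\vx$, and the origin is a local maximizer with negative definite
Hessian.
\end{theorem}

Theorem~\ref{thm} contains every assertion of \cite[Theorem 1]{CHLW}, with the
same order of sample size and failure probability. The half-spaces in (a) and
the bound at non-critical points in (b) come at no extra cost.

The proof simplifies those of \cite{CHLW,McRae} in two ways. First, critical
points need no analysis of their own: (b) is read off from (a) and the identity
\eqref{eq:identity} below. Second, there is a single random estimate, a lower
bound on the Hessian. We prove it from one exponential moment, without nets,
Lipschitz bounds, conditioning or any quoted concentration inequality.

\begin{remark}[Sources of the ideas]
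Testing the Hessian along $\vz-\vx$ and subtracting a multiple of the gradient
is a standard device; see Ge, Jin and Zheng \cite{GJZ}, and \cite{McRae} for a
refinement. The identity \eqref{eq:identity} belongs to this family. What
appears to be new is that the remainder can be made exactly a Hessian of $F$ at
another point. The fact that the heavy-tailed quartic terms need only be bounded
from below is already exploited in \cite{CLS,WSW,SQW,CHLW,McRae}. Our averaging
argument is an elementary case of the PAC-Bayesian method, which was applied to
quadratic forms in \cite{AC,Oliveira,Mourtada} and to tensors in \cite{Zh}. The
relation $M+3M^{-1}=4I$ in Section~\ref{sec:mean} is borrowed from the usual
proof of Kantorovich's inequality. No result from these works is used in our
proof.
\end{remark}

\begin{remark}
The logarithm cannot be removed from (a). Liu, Wang and Wu \cite{LWW} showed
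that, as $n\to\infty$ with $n\le m=o(n\log n)$, the loss fails with high
probability to be convex on any ball of fixed radius about $\vx$.
\end{remark}

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean norm, $B(\vz,r)$ for the closed ball with
center $\vz$ and radius $r$, and $\succeq$ for the positive semidefinite order.
The average of a function $f$ over a set $Q$ with respect to Lebesgue measure is
$\avg_Qf$. The letter $\va$ denotes an $\mathcal N(0,I_n)$ vector.

\subsection{Organization}
Section~\ref{sec:main} states three lemmas and derives Theorem~\ref{thm} from
them. Section~\ref{sec:proofs} proves the lemmas. The appendix records an
elementary bound on Gaussian quadratic forms.

\section{Proof of the main result}\label{sec:main}
The theorem is invariant under a common rescaling of $\vx$ and $\vz$, so from
now on $\|\vx\|=1$. Differentiating \eqref{eq:F} gives
\begin{align}
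\nabla F(\vz)&=\frac4m\sum_{j=1}^m
\bigl((\va_j^\T\vz)^2-(\va_j^\T\vx)^2\bigr)(\va_j^\T\vz)\,\va_j,
\label{eq:grad}\\
\nabla^2F(\vz)&=\frac4m\sum_{j=1}^m
\bigl(3(\va_j^\T\vz)^2-(\va_j^\T\vx)^2\bigr)\va_j\va_j^\T.
\label{eq:hess}
\end{align}
Thus
\[
\vu^\T\nabla^2F(\vz)\vu=\frac4m\sum_{j=1}^mh(\va_j;\vu,\vz),
\qquad
h(\va;\vu,\vz):=(\va^\T\vu)^2\bigl(3(\va^\T\vz)^2-(\va^\T\vx)^2\bigr).
\]

The first lemma holds for arbitrary measurement vectors. It says that if $\vz$
is critical, then the curvatures along $\vz-\vx$ at $\vz$ and at
$(\vz+\vx)/\sqrt2$ have opposite signs.

\begin{lemma}\label{lem:identity}
For every $\vz\in\R^n$,
\begin{equation}\label{eq:identity}
\Bigl[\nabla^2F(\vz)+2\,\nabla^2F\Bigl(\frac{\vz+\vx}{\sqrt2}\Bigr)\Bigr]
(\vz-\vx)=6\,\nabla F(\vz).
\end{equation}
\end{lemma}

The other two lemmas bound the Hessian from below, first in expectation and then
for the sample.

\begin{lemma}\label{lem:mean}
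For every unit vector $\vu$ and every $\vz\in\R^n$,
\[
\E h(\va;\vu,\vz)\ge\max\bigl\{6|\ip{\vz,\vx}|-4,\ 3\|\vz\|^2-3\bigr\}.
\]
\end{lemma}

\begin{lemma}\label{lem:conc}
There are absolute constants $C>0$ and $m_0\ge3$ such that, if
$m\ge\max\{Cn\log n,m_0\}$, then with probability at least $1-3/m$,
\[
\frac1m\sum_{j=1}^mh(\va_j;\vu,\vz)\ge\E h(\va;\vu,\vz)-\frac1{10}
\qquad\text{for all }\vu,\vz\in B(0,2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $c=m_0$. There is nothing to prove if $m<m_0$, so let $m\ge m_0$ and
suppose that the conclusion of Lemma~\ref{lem:conc} holds.

(a) Suppose that either $\|\vz\|\le2$ and $|\ip{\vz,\vx}|\ge1/\sqrt2$, or
$\|\vz\|=2$. By Lemmas~\ref{lem:mean} and~\ref{lem:conc}, every unit vector
$\vu$ satisfies
\[
\vu^\T\nabla^2F(\vz)\vu\ge4\Bigl(3\sqrt2-4-\frac1{10}\Bigr)>\frac12 .
\]
If $\|\vz\|>2$, then \eqref{eq:hess} gives
$\nabla^2F(\vz)\succeq\nabla^2F(2\vz/\|\vz\|)\succeq\frac12I$.

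(b) Since $F$ is even, we may assume $\ip{\vz,\vx}\ge0$, so that
$\dist(\vz,\vx)=\|\vz-\vx\|$. The point $\vw=(\vz+\vx)/\sqrt2$ then satisfies
$\ip{\vw,\vx}\ge1/\sqrt2$, so (a) applies to it. With
$\vu=(\vz-\vx)/\|\vz-\vx\|$, Lemma~\ref{lem:identity} gives
\[
\vu^\T\nabla^2F(\vz)\vu
=-2\,\vu^\T\nabla^2F(\vw)\vu+\frac{6\ip{\nabla F(\vz),\vu}}{\|\vz-\vx\|}
\le-1+\frac{6\|\nabla F(\vz)\|}{\dist(\vz,\vx)}.
\]

(c) By \eqref{eq:grad}, \eqref{eq:hess} and (a), we have $\nabla F(0)=0$ and
$\nabla^2F(0)=-\frac12\nabla^2F(\vx)\preceq-\frac14I$. So the origin is a local
maximizer.

Finally, $\pm\vx$ are global minimizers because $F(\pm\vx)=0$. At any other
critical point, (b) gives a direction of curvature at most $-1$. Such a point is
not a local minimizer, and by continuity the curvature in that direction stays
negative nearby. On the balls $B(\pm\vx,1/4)$ we have
$|\ip{\vz,\vx}|\ge3/4>1/\sqrt2$, so (a) gives strong convexity there.
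\end{proof}

\section{Proofs of technical results in Section~\ref{sec:main}}
\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:identity}}
\begin{proof}
Put $s=\va_j^\T\vz$ and $t=\va_j^\T\vx$ in the identity
\[
\bigl[(3s^2-t^2)+\bigl(3(s+t)^2-2t^2\bigr)\bigr](s-t)
=6s(s+t)(s-t)=6(s^2-t^2)s.
\]
Multiply by $4\va_j/m$, sum over $j$, and compare with \eqref{eq:grad} and
\eqref{eq:hess}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mean}}\label{sec:mean}
\begin{proof}
Let $M=\E[(\va^\T\vu)^2\va\va^\T]=I+2\vu\vu^\T$, so that
$\E h=3\vz^\T M\vz-\vx^\T M\vx$. Every eigenvalue of $M$ is $1$ or $3$. This
gives $\E h\ge3\|\vz\|^2-3$. It also gives $M+3M^{-1}=4I$, and hence
\[
\E h=3\bigl(\|M^{1/2}\vz\|^2+\|M^{-1/2}\vx\|^2\bigr)-4
\ge6|\ip{\vz,\vx}|-4.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:conc}}
We write a truncation of $h$ as the average of another function $g$ over unit
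balls. By Jensen's inequality, one random integral then controls all pairs
$(\vu,\vz)$ at once.

\begin{proof}
\emph{Step 1: $h$ as an average.} Put
\[
\rho=\frac{\|\va\|^2}{n+2},\qquad \tau=3\rho+(\va^\T\vx)^2,\qquad L=200\log m.
\]
Let $\chi=\chi(\va)$ be the indicator of the event $\tau\le L$, and define
\[
g(\va;\vu,\vz)=\bigl((\va^\T\vu)^2-\rho\bigr)
\bigl(3(\va^\T\vz)^2-\tau\bigr)\chi .
\]
The uniform distribution on $B(\vu,1)$ has mean $\vu$ and covariance $I/(n+2)$.
So the average of $(\va^\T\vv)^2$ over $\vv\in B(\vu,1)$ is
$(\va^\T\vu)^2+\rho$. Applying this to both factors of $g$, we get
\begin{equation}\label{eq:avg}
\avg_{B(\vu,1)\times B(\vz,1)}g(\va;\cdot,\cdot)=h(\va;\vu,\vz)\,\chi .
\end{equation}

\emph{Step 2: an exponential moment.} Fix $(\vu,\vz)$ in
$\Omega:=B(0,3)\times B(0,3)$, and let $S=\tau+(\va^\T\vu)^2+(\va^\T\vz)^2$.
Since $0\le3\rho\le\tau$,
\[
|g|,|h|\le3S^2,\qquad
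-g\le\bigl(\tau(\va^\T\vu)^2+3\rho(\va^\T\vz)^2\bigr)\chi\le LS .
\]
Now $S$ is a positive semidefinite quadratic form in $\va$ with
$\E S\le4+9+9$. Lemma~\ref{lem:gauss} in the appendix gives
$\E e^{S/100}\le2$, so
\begin{equation}\label{eq:K}
\E\bigl[9S^4e^{S/200}\bigr]\le K:=18\sup_{s\ge0}s^4e^{-s/200}.
\end{equation}
Set $\lambda=1/(KL)$. As $K\ge200$, we have $-\lambda g\le S/200$. Taylor's
bound $e^t\le1+t+t^2e^{\max\{t,0\}}$ therefore yields
\begin{equation}\label{eq:mgf}
\E e^{-\lambda g}\le1-\lambda\E g+K\lambda^2
\le e^{-\lambda\E g+K\lambda^2}.
\end{equation}

\emph{Step 3: all pairs at once.} Let
$D(\vu,\vz)=\sum_{j=1}^m\bigl(\E g(\va;\vu,\vz)-g(\va_j;\vu,\vz)\bigr)$.
By \eqref{eq:mgf} and independence, $\E e^{\lambda D}\le e^{K\lambda^2m}$ at
each point of $\Omega$. By Fubini's theorem and Markov's inequality, the event
\[
\avg_\Omega e^{\lambda D}\le m\,e^{K\lambda^2m}
\]
has probability at least $1-1/m$. Suppose that it occurs, and take any
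$\vu,\vz\in B(0,2)$. The set $Q=B(\vu,1)\times B(\vz,1)$ lies in $\Omega$ and
has $9^{-n}$ times its volume. Jensen's inequality gives
\[
\exp(\lambda\avg_QD)\le\avg_Qe^{\lambda D}\le9^n\avg_\Omega e^{\lambda D}
\le9^n\,m\,e^{K\lambda^2m}.
\]
Take logarithms, divide by $\lambda m$, and use \eqref{eq:avg}. The result is
\begin{equation}\label{eq:trunc}
\E\bigl[h(\va;\vu,\vz)\chi\bigr]
-\frac1m\sum_{j=1}^mh(\va_j;\vu,\vz)\chi(\va_j)
\le\frac1L+\frac{KL\,(n\log9+\log m)}m .
\end{equation}

\emph{Step 4: removing $\chi$.} By Lemma~\ref{lem:gauss} and Markov's
inequality, $\PP(\tau>L)\le2e^{-L/100}=2m^{-2}$. So with probability at least
$1-2/m$, every $\chi(\va_j)$ equals $1$. Also $\E h^2\le K$ by \eqref{eq:K}, so
$\E[h(1-\chi)]\le\sqrt{2K}/m$ by the Cauchy--Schwarz inequality. Together with
\eqref{eq:trunc}, this shows that with probability at least $1-3/m$, for all
$\vu,\vz\in B(0,2)$,
\[
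\E h(\va;\vu,\vz)-\frac1m\sum_{j=1}^mh(\va_j;\vu,\vz)
\le K'\Bigl(\frac1{\log m}+\frac{n\log m}m+\frac{\log^2m}m\Bigr),
\]
where $K'$ is an absolute constant. The middle term in parentheses is at most
$2/C$ if $m\le n^2$, and at most $(\log m)/\sqrt m$ otherwise. Hence the
right-hand side is at most $1/10$ when $C$ and $m_0$ are large enough.
\end{proof}

\section{Appendix: A supporting lemma}

\begin{lemma}\label{lem:gauss}
If $S$ is a positive semidefinite quadratic form in
$\va\sim\mathcal N(0,I_n)$ and $\E S\le25$, then $\E e^{S/100}\le2$.
\end{lemma}

\begin{proof}
Diagonalize the form as $S=\sum_i\mu_i\xi_i^2$, where the $\xi_i$ are
independent $\mathcal N(0,1)$ variables, $\mu_i\ge0$, and
$\sum_i\mu_i=\E S\le25$. Then
\[
\E e^{S/100}=\prod_i\Bigl(1-\frac{\mu_i}{50}\Bigr)^{-1/2}
\le\Bigl(1-\sum_i\frac{\mu_i}{50}\Bigr)^{-1/2}\le\sqrt2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

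\bibitem{AC}
J.-Y. Audibert and O. Catoni, Robust linear least squares regression,
\emph{Ann. Statist.} 39 (2011), 2766--2794.

\bibitem{CHLW}
J.-F. Cai, M. Huang, D. Li and Y. Wang, Nearly optimal bounds for the global
geometric landscape of phase retrieval, arXiv:2204.09416 (2022).

\bibitem{CLS}
E. J. Cand\`es, X. Li and M. Soltanolkotabi, Phase retrieval via Wirtinger
flow: theory and algorithms, \emph{IEEE Trans. Inform. Theory} 61 (2015),
1985--2007.

\bibitem{CSV}
E. J. Cand\`es, T. Strohmer and V. Voroninski, PhaseLift: exact and stable
signal recovery from magnitude measurements via convex programming,
\emph{Comm. Pure Appl. Math.} 66 (2013), 1241--1274.

\bibitem{GJZ}
R. Ge, C. Jin and Y. Zheng, No spurious local minima in nonconvex low rank
problems: a unified geometric analysis, \emph{Proc. ICML}, 2017.

\bibitem{JGNKJ}
C. Jin, R. Ge, P. Netrapalli, S. M. Kakade and M. I. Jordan, How to escape
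saddle points efficiently, \emph{Proc. ICML}, 2017.

\bibitem{LWW}
K. Liu, Z. Wang and L. Wu, The local landscape of phase retrieval under limited
samples, arXiv:2311.15221 (2023).

\bibitem{McRae}
A. D. McRae, Phase retrieval and matrix sensing via benign and overparametrized
nonconvex optimization, \emph{IEEE Trans. Inform. Theory} (2026),
doi:10.1109/TIT.2026.3684748; arXiv:2505.02636.

\bibitem{Mourtada}
J. Mourtada, Exact minimax risk for linear least squares, and the lower tail of
sample covariance matrices, arXiv:1912.10754 (2019).

\bibitem{Oliveira}
R. I. Oliveira, The lower tail of random quadratic forms, with applications to
ordinary least squares and restricted eigenvalue properties, arXiv:1312.2903
(2013).

\bibitem{survey}
Y. Shechtman, Y. C. Eldar, O. Cohen, H. N. Chapman, J. Miao and M. Segev, Phase
retrieval with application to optical imaging: a contemporary overview,
\emph{IEEE Signal Process. Mag.} 32 (2015), 87--109.

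\bibitem{SQW}
J. Sun, Q. Qu and J. Wright, A geometric analysis of phase retrieval,
\emph{Found. Comput. Math.} 18 (2018), 1131--1198.

\bibitem{WSW}
C. D. White, S. Sanghavi and R. Ward, The local convexity of solving systems of
quadratic equations, arXiv:1506.07868 (2015).

\bibitem{Zh}
N. Zhivotovskiy, Dimension-free bounds for sums of independent matrices and
simple tensors via the variational principle, arXiv:2108.08198 (2021).

\end{thebibliography}
\end{document}
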